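# Pulse-Coupled Oscillators under Heterogeneity: Peskin's Second Conjecture for Large Populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Peskin's model of the cardiac pacemaker, $N$ leaky integrate-and-fire oscillators excite one another through pulses of size $\varepsilon/N$. Peskin conjectured in 1975 that they end up firing in unison even when they are not quite identical. The existing almost-global theorems need the whole spread of the oscillators to be comparable to a single pulse, so their tolerance vanishes like $1/N$. We prove the conjecture for oscillators with different input currents when only the gaps between consecutive currents are that small. The spread can then stay fixed as $N$ grows. Under this gap condition, every trajectory becomes exactly periodic in finite time. Outside a negligible set of parameters, almost every trajectory reaches unison. The condition is optimal up to a factor $1+O(\varepsilon)$, uniformly in $N$. In particular, for evenly spaced currents, the largest spread at which unison attracts almost every state agrees up to this factor with the largest spread at which unison exists. The proof compares pairs of oscillators and then bounds the firing times by upper and lower envelopes that contract backward in time.

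## 1 Introduction

The heartbeat is set by thousands of pacemaker cells that fire together although no two are alike. Peskin (1975) proposed a simple explanation. Each cell charges like a leaky capacitor, fires when it reaches a threshold, and thereby raises the voltage of every other cell by a small amount. He conjectured, first, that identical cells synchronize from arbitrary initial states and, second, that this remains true when the cells are not quite identical. Mirollo and Strogatz (1990) proved the first conjecture for almost all initial states.

The second conjecture has been proved when the oscillators are so similar that any group that fires together once does so forever (Senn and Urbanczik, 2000; Chang and Juang, 2008). Groups can then merge but never break up. This hypothesis must cover the pair formed by the fastest and the slowest oscillator, and that pair is held together by one pulse of size $\varepsilon/N$. The permitted heterogeneity is therefore $O(1/N)$. To our knowledge, it has remained open whether a large population with a fixed amount of heterogeneity synchronizes from almost every initial state. In that regime groups do break up, and their pieces may join again.

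In this paper we answer this question for oscillators that differ in their input currents and pulse strengths. We show that the relevant quantity is the largest gap between consecutive currents. Roughly, if each pair of neighbors in the ranking could keep unison in isolation, then the whole population reaches unison from almost every initial state (Theorem 1). For evenly spaced currents, this raises the tolerance from order $\varepsilon/N$ to order $\varepsilon$, with the optimal constant as $\varepsilon\to0$ (Corollary 1). For independent uniform currents it raises the tolerance to order $\varepsilon/\ln N$ (Corollary 2). Conversely, one gap slightly above the two-oscillator threshold can prevent synchronization on an open set of initial states, even when unison is possible (Proposition 2).

Our use of envelopes resembles an idea that Candogan, Immorlica, Light and Anunrojwong (2022) use for opinion dynamics. They control a large network through its extreme members. Averaging pulls these members inward, so upper and lower envelopes that allow for a small error bound every agent at all times, and the outcome can be read from a two-agent system. Pulse coupling has no such averaging property forward in time. However, each firing time is approximately an average of *later* firing times, so envelopes can be run backward. The error comes from groups that break up and rejoin. We show that this error is a small multiple of the fluctuation that it causes, which forces both to vanish.

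Section 2 describes the model, Section 3 states the results, and Section 4 concludes. All proofs are in the Appendix.

### 1.1 Related Work

The closest work is Chang and Juang (2008). They prove that non-identical oscillators of the Mirollo–Strogatz type synchronize in general, under a hypothesis that keeps every synchronized group intact. Senn and Urbanczik (2000) obtained an earlier result of this kind for oscillators without leak. Both papers allow more kinds of heterogeneity than we do, but only of the size of a single pulse. Akhmet (2011) also gives partial results on the second conjecture. Catsigeras and Guiraud (2013) prove synchronization of large networks whose pulses do not shrink with $N$, so that the total coupling far exceeds the threshold.

Large heterogeneous populations have been studied in the physics literature. Bottani (1996) explains how chain reactions of firings sustain synchrony under disorder, and our Condition U is the elementary requirement for such a chain to be complete. Tsodyks, Mitkov and Sompolinsky (1993) find that, with pulses of positive width, heterogeneity splits the population into a locked and an unlocked part. For smoothly coupled oscillators, almost-global results are given by Ha and Ryoo (2020) for the Kuramoto model and by Ryoo (2026) for the Winfree model.

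Two ingredients of our proof have precedents. The expansion of the firing map, that is, its contraction backward in time, appears for identical oscillators in Mirollo and Strogatz (1990) and, in a metric form, in Mauroy and Sepulchre (2008). The contraction estimate for our envelopes is Doeblin's classical argument.

## 2 Firing Dynamics

There are $N\ge2$ oscillators. Oscillator $i$ has a voltage $x_i(t)\in[0,1)$, a current $a_i$ and a pulse strength $\kappa_i>0$. We fix constants $1<\underline a\le\bar a$ and assume that
$$\bar a\ge a_1\ge\dots\ge a_N\ge\underline a,\qquad \varepsilon:=\sum_i\kappa_i<1 .$$
We write $\kappa(S)=\sum_{i\in S}\kappa_i$ and call $\delta=a_1-a_N$ the *spread*. Between firings,
$$\dot x_i=a_i-x_i. \tag{1}$$

When some voltage reaches $1$ at time $t$, a *volley* occurs. The volley is the smallest set $S$ such that
$$x_j(t-)+\kappa(S)<1\quad\text{for all } j\notin S. \tag{2}$$
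It exists because the sets satisfying (2) are closed under intersection. The members of $S$ fire and are reset to $0$, and every other voltage increases by $\kappa(S)$. Minimality gives two properties.

- **(V1)** Just before a volley, every member has a higher voltage than every non-member.
- **(V2)** If the members are listed by decreasing voltage, with ties in any order, then the voltage of each member plus the pulses of those listed before it is at least $1$.

In an interval shorter than $(1-\varepsilon)/\bar a$ no oscillator fires twice, since the first to do so would have received pulses totalling at most $\varepsilon$. Hence trajectories exist for all time. The time between two firings of an oscillator is at most
$$T:=\ln\frac{\underline a}{\underline a-1}.$$
A trajectory *reaches unison* if, from some time on, every volley contains all $N$ oscillators.

### 2.1 Remarks On The Assumptions

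**Peskin's model.** Peskin's equation is $\dot x=S_0-\gamma x$, with pulses $\kappa_i=\varepsilon/N$. Rescaling time gives (1) with $a=S_0/\gamma$. We let the currents and pulses vary, while the leak rate and the threshold are common to all oscillators.

**No imposed absorption.** Pulses add, and an oscillator pushed to the threshold fires at once. Oscillators that fire together are not tied to each other afterwards.

**Size of the coupling.** We require only $\varepsilon<1$. No constant in Theorem 1 depends on $N$ or on the pulses.

## 3 Theoretical Analysis

We first consider two oscillators and then pass to the whole population. We next apply the result to evenly spaced and to random currents. Lastly, we show that the gap condition is essentially optimal.

### 3.1 The Two-Oscillator System

**Definition 1.** Let $\theta>0$.

- *Condition U* holds if $a_1-a_k\le a_1(\kappa_1+\dots+\kappa_{k-1})$ for $k=2,\dots,N$.
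- *Condition G$(\theta)$* holds if $a_i-a_{i+1}\le\theta\kappa_i a_i$ for $i=1,\dots,N-1$.

For two oscillators, U and G$(1)$ coincide. In general, G$(1)$ says that U holds for each two-oscillator system $\{i,i+1\}$, and it implies U for the population.

**Proposition 1.**

*(i) Some trajectory reaches unison if and only if Condition U holds.*

*(ii) Suppose that Condition G$(1)$ holds and $x_i(t_0)=x_{i+1}(t_0)$. Then after $t_0$ the oscillators $i$ and $i+1$ belong to exactly the same volleys.*

Part (ii) applies only to neighbors in the ranking. Two oscillators of distant ranks can fire together and then separate.

### 3.2 The Population of $N$ Oscillators

**Theorem 1.** *There is a constant $C_0$, depending only on $\underline a$ and $\bar a$, such that the following holds for every $N$. Suppose that Condition G$(\theta)$ holds with*
$$\theta=\frac1{1+C_0\varepsilon}.$$

*(i) Every trajectory is exactly periodic after a finite time. The population then consists of fixed clusters that fire in turn, each once per period.*

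*(ii) If the parameters lie outside an exceptional set $\mathcal E_N$, then Lebesgue-almost every initial state in $[0,1)^N$ reaches unison.*

*The set $\mathcal E_N$ is negligible in two senses. For given distinct currents and given ratios $\kappa_i/\varepsilon$, it contains only countably many values of $\varepsilon$. For given pulses, it contains only a null set of currents.*

The exceptional set appears because a volley erases information. For special parameters, we cannot rule out that an open set of initial states is sent exactly onto a periodic orbit with several clusters.

The proof has three steps. First, a faster oscillator can overtake a slower one, but not conversely. Neighbors in the ranking cannot overtake without binding, so overtaking eventually stops and the firing order becomes cyclic.

Second, groups may still split and rejoin within this order. We show that this requires the periods to fluctuate. If they fluctuate by $\eta$, the resulting disturbance is a small multiple of $\eta$.

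Third, the backward envelopes show that $\eta$ is at most a constant times that disturbance. Hence $\eta=0$, and the splitting stops.

### 3.3 Evenly Spaced and Random Currents

In this subsection $\kappa_i=\varepsilon/N$, as in Peskin's model.

**Corollary 1.** *Suppose that the currents are evenly spaced with spread $\delta>0$, and let $\delta^*=(1-1/N)\,\varepsilon a_1$.*

*(i) If $\delta>\delta^*$, then no trajectory reaches unison.*

*(ii) If $\delta\le\delta^*/(1+(C_0+1)\varepsilon)$, and $\varepsilon$ lies outside a countable set determined by the currents, then almost every initial state reaches unison.*

Thus, at weak coupling, a population of any size synchronizes for nearly every spread at which it can fire in unison at all.

**Corollary 2.** *Suppose that the currents are independent and uniform on $[a,a+d]\subset[\underline a,\bar a]$, where*
$$0<d\le\frac{\varepsilon a}{2(1+C_0\varepsilon)\ln N}.$$
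*Then, with probability at least $1-1/N$, almost every initial state reaches unison.*

### 3.4 Failure of Synchronization

Theorem 1 cannot hold with any $\theta>1$, because Condition U may then fail. The next result shows that adding Condition U as a hypothesis does not help.

**Proposition 2.** *Fix $a\in(\underline a,\bar a)$, $\theta\in(1,2)$ and $\varepsilon\in(0,1)$ with $1/\varepsilon\notin\mathbb Z$, and let $\kappa_i=\varepsilon/N$. Suppose that $a_1,a_2$ are within $N^{-2}$ of $a$, and that $a_3,\dots,a_N$ are within $N^{-2}$ of $a(1-\theta\varepsilon/N)$. For all large $N$, Condition U holds, and there is a nonempty open set of initial states that do not reach unison.*

The spread in this example is only $O(1/N)$. So no bound on the spread alone can give Peskin's conjecture uniformly in $N$.

## 4 Conclusions

We have shown that Peskin's second conjecture holds with a tolerance that does not shrink with the population, provided that the currents leave no large gap. The permitted gap is the two-oscillator threshold, up to a factor $1+O(\varepsilon)$.

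Several questions remain open. We do not know whether Theorem 1 holds with $\theta=1$, or whether the exceptional parameters can be removed. Independent currents with a fixed spread have gaps of order $(\ln N)/N$ and are not covered. Our proof also uses the common leak rate and the all-to-all coupling, and it would be interesting to relax either assumption.

## A Proofs in Section 3

In Sections A.2 and A.3, $c$ and $C$ denote positive constants that depend only on $\underline a$ and $\bar a$. In particular, they do not depend on $C_0$.

We use the following identity repeatedly. If neither $i$ nor $j$ fires in $(s,t)$, they receive the same pulses, so
$$(x_i-x_j)(t-)=e^{-(t-s)}(x_i-x_j)(s)+(a_i-a_j)\big(1-e^{-(t-s)}\big). \tag{3}$$
Since $x_i(t-)\le1$, we also have $1-e^{-(t-s)}\le1/a_i$.

### A.1 Proof of Proposition 1

(i) After a volley of the whole population, the next volley starts from the voltages $x_k=a_k/a_1$. By (2) and (V2), it contains everyone exactly when Condition U holds.

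(ii) Let $S$ be the first volley after $t_0$ that contains $i$ or $i+1$. By (3), just before it,
$$0\le x_i-x_{i+1}\le(a_i-a_{i+1})/a_i\le\kappa_i .$$
By (V1), $i\in S$. By (V2), $x_i+\kappa(S)-\kappa_i\ge1$. Hence $x_{i+1}+\kappa(S)\ge1$, and $i+1\in S$. Both voltages are then $0$, and the argument repeats. ∎

### A.2 Proof of Theorem 1

Fix a trajectory. We use three lemmas, which are proved in Section A.3.

**Lemma 1.** *After some time, the individual firings, or spikes, can be numbered $n=1,2,\dots$ with times $t_1\le t_2\le\cdots$ so that the following holds. The oscillator $\pi(n)$ that emits spike $n$ is $N$-periodic in $n$ and runs through the whole population. Within each volley, the spikes are in order of nonincreasing voltage and of increasing index $\pi(n)$.*

Write
$$\alpha_n=a_{\pi(n)},\qquad w_n=\kappa_{\pi(n)},\qquad \tau_n=e^{t_n},\qquad P_n=t_{n+N}-t_n\in(0,T],$$
and let $w(B)$ be the total pulse of a set $B$ of spikes. A spike *leads* its volley if it is the first one in it. Its oscillator then has voltage exactly $1$. Solving (1) from the reset at $t_n$ and applying (V2) gives
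$$(\alpha_n-1)\tau_{n+N}+\sum_{l<n+N,\ t_l>t_n}w_l\tau_l\ \ge\ \alpha_n\tau_n, \tag{4}$$
with equality if $n+N$ leads its volley.

The *link* between spikes $n$ and $n+1$ is *closed* if $t_n=t_{n+1}$ and *open* otherwise. A residue class of links modulo $N$ is

- *separating* if it is eventually always open;
- *rigid* if it is eventually always closed;
- *flickering* otherwise.

A closed link has $\pi(n)<\pi(n+1)$, so at least one class is separating. We discard finitely many spikes, so that the first two descriptions hold from the start and the sequence begins just after a separating link.

Cutting the sequence at the separating links divides it into *runs*. Cutting also at the flickering links divides each run into *blocks*. Indices increase along a run, and each volley is a union of consecutive blocks of one run. The first spike of a run is its *head*. Heads lead their volleys, so (4) is an equality for every head $n$.

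For a spike $m$ in the run with head $n=h(m)$, set
$$z_m=\frac{\tau_m}{\tau_n}-1,\qquad \mu_m=\sum_{t_n<t_l\le t_m}w_l .$$
These measure the delay of $m$ and the pulse that has become detached from the head. Put
$$\bar z=\limsup z_m,\qquad \bar\mu=\limsup\mu_m,\qquad \eta=\limsup P_m-\liminf P_m,$$
and
$$\sigma=\frac{(1-\theta)\varepsilon}{\bar a(1+e^T)}<\frac12 .$$

**Lemma 2.** *We have $\bar z\le C\delta\eta/\sigma$ and $\bar\mu\le C\delta\eta/\sqrt\sigma$. Moreover,*
$$\limsup_m|P_m-P_{h(m)}|\le C(\varepsilon\bar z+\bar\mu+\delta\eta).$$

**Lemma 3.** *As $n$ ranges over the heads,*
$$\limsup P_n-\liminf P_n\le C(\varepsilon\bar z+\bar\mu).$$
*If no link is flickering, then all the $P_n$ are equal.*

**Proof of part (i).** Lemmas 2 and 3 give
$$\eta\le C\Big(\frac{\delta\varepsilon}{\sigma}+\frac{\delta}{\sqrt\sigma}+\delta\Big)\eta .$$
Condition G$(\theta)$ gives $\delta\le\bar a\theta\varepsilon\le\bar a/C_0$. Since $1-\theta=C_0\theta\varepsilon$, we have $\sigma=cC_0\theta\varepsilon^2$. For $C_0\ge1$ it follows that
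$$\eta\le CC_0^{-1/2}\,\eta.$$
Choose $C_0$ so that $CC_0^{-1/2}<1$. Then $\eta=0$, and Lemma 2 gives $\bar\mu=0$.

If the link between $m-1$ and $m$ lies inside a run and is open, then $\mu_m\ge\min_i\kappa_i$. Hence no link is flickering, and each run is a single volley. By Lemma 3 all periods are equal, which proves (i).

**Proof of part (ii).** An *itinerary* is a finite list of sets $S_1,\dots,S_J$ with a designated member in each. A trajectory *follows* it if these sets are its first volleys and each designated member has voltage $1$ just before its volley.

Let $u_j$ be the exponential of the time of volley $j$. Put $r_i=1/a_i$ and $y_i=1-r_ix_i(0)$. If $i$ is designated in $S_j$ and last fired in $S_{j'}$, then
$$(1-r_i)u_j=u_{j'}-r_i\sum_{j'<l<j}\kappa(S_l)u_l . \tag{5}$$
If $i$ has not fired before, take $j'=0$ and replace $u_{j'}$ by $y_i$. For each itinerary, (5) defines the $u_j$ as linear forms in $y$. Their coefficients are polynomial in the pulses, and rational in $r$ with poles only where some $r_i=1$.

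By (i), a trajectory that does not reach unison ends with at least two clusters of equal period. It therefore follows an itinerary with marked indices $j_1<j_2$ and $j_3<j_4$ such that:

- the designated members $i$ of $S_{j_2}$ and $i'$ of $S_{j_4}$ are different;
- their previous volleys are $S_{j_1}$ and $S_{j_3}$, respectively;
- no oscillator fires twice strictly between $j_1$ and $j_2$, or strictly between $j_3$ and $j_4$.

Equality of the two periods says that the initial state is a zero of the quadratic form
$$Q(y)=u_{j_2}u_{j_3}-u_{j_1}u_{j_4}.$$
There are countably many such marked itineraries. Let $\mathcal E_N$ be the set of parameters for which one of their forms $Q$ vanishes identically. Outside $\mathcal E_N$, the initial states that do not reach unison lie in a countable union of null sets.

It remains to bound $\mathcal E_N$. Fix a marked itinerary and regard (5) as a formal recursion.

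First fix distinct currents and the ratios $\kappa_i/\varepsilon$. At $\varepsilon=0$, each $u_j$ is a positive multiple of a coordinate of $y$, and
$$Q=\Big(\frac1{1-r_i}-\frac1{1-r_{i'}}\Big)u_{j_1}u_{j_3}\not\equiv0 .$$
So some coefficient of $Q$ is a nonzero polynomial in $\varepsilon$, and it has finitely many roots.

Next fix the pulses. Take $y=(1,\dots,1)$ and $r$ near $0$. Then $u_j=1+O(|r|)$, and (5) gives
$$Q=r_i(1-v)-r_{i'}(1-v')+O(|r|^2).$$
Here $v,v'\le\varepsilon<1$ are the total pulses between the marked volleys. So $Q(1,\dots,1)$ is a nonzero rational function of $r$, and it vanishes only on a null set of currents. ∎

### A.3 Proofs of Supporting Lemmas in the Proof of Theorem 1

**Proof of Lemma 1.** Let $\nu_i(t)$ be the number of firings of $i$ up to time $t$. For $i<j$ define
$$d_{ij}=\nu_i-\nu_j-\mathbf 1\{x_j>x_i\}.$$
We claim that $d_{ij}$ is nondecreasing and increases only at times when $x_i=x_j$. There are three cases.

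- While neither oscillator fires, (3) shows that $x_i-x_j$ is continuous and stays nonnegative once it is nonnegative.
- If both fire, the difference $\nu_i-\nu_j$ is unchanged and both voltages become $0$.
- If exactly one fires, it has the strictly higher voltage before the volley, by (V1), and the strictly lower voltage afterwards. The two changes in $d_{ij}$ cancel.

By Proposition 1(ii), once $d_{i,i+1}$ has increased, $i$ and $i+1$ always fire together. So $\nu_i-\nu_{i+1}$ is bounded in all cases. Summing over neighbors, every $d_{ij}$ is bounded, and hence eventually constant.

From then on, arrange the oscillators in a queue by decreasing voltage, breaking ties by increasing index. Since $d_{ij}$ is constant, the relative position of $i$ and $j$ changes only when exactly one of them fires. By (V1), each volley is an initial segment of the queue. It moves to the back and keeps its internal order. Its members then have equal voltages, so this order is that of increasing index. Number the spikes in the order in which they leave the front. ∎

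**Proof of Lemma 2.** In a run with one block, $z_m=\mu_m=0$ and $P_m=P_{h(m)}$. Consider therefore a run with at least two blocks, together with its translates by multiples of $N$. Let $\beta_-$ and $\beta_+$ be the lower and upper limits of $1-e^{-P_l}$ over all spikes $l$. Then $\beta_+-\beta_-\le\eta$.

*Step 1: splitting.* Let $B,B'$ be consecutive blocks with first spikes $b,b'$. Infinitely often, the link between them is closed and its next translate is open. Then $t_b=t_{b'}$, and the volley at time $t_{b+N}$ ends with the block $B+N$.

Let $v$ be the pulse of the spikes that precede $b+N$ in this volley. By (V2) and (2), the voltages just before it satisfy
$$x_{\pi(b)}+v\ge1>x_{\pi(b')}+v+w(B).$$
By (3), $w(B)<(\alpha_b-\alpha_{b'})(1-e^{-P_b})$. Passing to the limit gives the first inequality below. The bound $1-e^{-P_b}\le1/\alpha_b$ and Condition G$(\theta)$ give the second:
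$$w(B)\le(\alpha_b-\alpha_{b'})\beta_+,\qquad w(B)\le\theta\sum_{\pi(b)\le i<\pi(b')}\kappa_i . \tag{6}$$

*Step 2: the pulse outside the run is at least $\bar a\sigma$.* Let $B^*$ be the last block and $m$ its first spike. At some time, the link before $m$ is open and its next translate is closed. Let $m_0+N$ lead the volley containing $m+N$. Then $m_0$ is in the same run as $m$, and $t_{m_0}<t_m$.

At time $t_m$, oscillator $\pi(m_0)$ received the pulse $w(B^*)$, while $\pi(m)$ was reset. Also $\alpha_{m_0}\ge\alpha_m$. By (3), their voltages just before $t_{m+N}$ differ by at least $e^{-T}w(B^*)$. By (V2),
$$e^{-T}w(B^*)\le\sum_{m_0\le l<m}w_l\le\varepsilon-w(B^*).$$
Thus $\varepsilon-w(B^*)\ge\varepsilon/(1+e^T)$.

The oscillators in $B^*$ have indices at least $\pi(m)$. Summing the second inequality in (6), the other blocks of the run have total pulse at most $\theta(\varepsilon-w(B^*))$. So the pulse outside the run is at least $(1-\theta)(\varepsilon-w(B^*))\ge\bar a\sigma$.

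*Step 3: a recursion for the delay.* Let $n$ be the head, and let $m>n$ be the first spike of any later block. Put
$$\Delta=\alpha_n-\alpha_m\in[0,\delta],\qquad K=\sum_{n\le l<m}w_l .$$
Subtract the equality (4) for $n$ from the inequality (4) for $m$, and divide by $\alpha_n\tau_n$. This gives
$$z_m+M_m+F_m\le\lambda_nz_{m+N}, \tag{7}$$
with equality if $m+N$ leads its volley. Here
$$\lambda_n=\Big(1-\frac1{\alpha_n}\Big)e^{P_n},\qquad M_m=\sum_{t_n<t_l\le t_m}\frac{w_l\tau_l}{\alpha_n\tau_n},$$
$$F_m=\frac{\tau_{m+N}}{\alpha_n\tau_n}\Big[\Delta\big(1-e^{-P_m}\big)-\sum_{n+N\le l<m+N}\frac{w_l\tau_l}{\tau_{m+N}}\Big].$$

We have $\mu_m/\bar a\le M_m\le e^T\mu_m$. The equality (4) for $n$ and Step 2 give
$$1-e^T\varepsilon\le\lambda_n\le1-\sigma .$$
In $F_m$, the prefactor lies in $[1/\bar a,e^{2T}]$, and the sum lies in $[K-\varepsilon z_{m+N},K]$.

By (6), $K\le\Delta\beta_+$. We also have $K\ge\Delta\beta_-$. Otherwise $F_{m+kN}$ would exceed a positive constant for all large $k$, and (7) would make $z_{m+kN}$ unbounded, although it is at most $e^T$. It follows that
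$$|\Delta(1-e^{-P_m})-K|\le\delta\eta+o(1).$$

Fix any $\xi>e^{2T}\delta\eta$. For large $m$ we obtain $-\xi\le F_m\le\xi+C\varepsilon z_{m+N}$. Hence (7) yields
$$z_m+\mu_m/\bar a\le(1-\sigma)z_{m+N}+\xi, \tag{8}$$
and, if $m+N$ leads its volley,
$$z_{m+N}-z_m\le C(\varepsilon z_{m+N}+\mu_m)+\xi . \tag{9}$$
The quantities $z$ and $\mu$ are constant on blocks and vanish on the first block. So (8) and (9) hold for all large spikes $m$ of these runs, with the same proviso for (9).

*Step 4: the three estimates.* Iterating (8), and using that $z$ is bounded, gives
$$z_m+\frac1{\bar a}\sum_{k\ge0}(1-\sigma)^k\mu_{m+kN}\le\frac{\xi}{\sigma}. \tag{10}$$
In particular, $\bar z\le\xi/\sigma$.

To bound $\bar\mu$, let $m$ be the last spike of the run, where $\mu$ is largest. Let $m'$ be the last spike of the run with $z_{m'+N}=0$. By (8), $\mu_{m'}\le\bar a\xi$. Therefore
$$\mu_m\le\mu_{m'}+\sum_{m'<l\le m}w_l\le\bar a\xi+\mu_{m+N},$$
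and by induction $\mu_m\le k\bar a\xi+\mu_{m+kN}$.

There are at least $\sigma^{-1/2}$ integers $k$ in $[0,\sigma^{-1/2}]$, and each satisfies $(1-\sigma)^k\ge1-\sqrt\sigma>1/4$. By (10), one of them has $\mu_{m+kN}\le4\bar a\xi/\sqrt\sigma$. Hence $\bar\mu\le5\bar a\xi/\sqrt\sigma$.

Lastly, for any spike $m$ with head $n$,
$$P_m-P_n=\ln(1+z_{m+N})-\ln(1+z_m).$$
By (8), this is at least $-\xi$. For the upper bound, let $m_0+N$ lead the volley containing $m+N$. Then $P_m\le P_{m_0}$, and (9) gives
$$P_m-P_n\le C(\varepsilon z_{m_0+N}+\mu_{m_0})+\xi .$$
Letting $\xi\downarrow e^{2T}\delta\eta$ proves all three estimates. ∎

**Proof of Lemma 3.** Let $p$ be the number of runs in a cycle of $N$ spikes. Number the runs $j=1,2,\dots$. Let $s_j$ and $A_j$ be the time and the current of the head of run $j$, and let $W_j$ be the total pulse of the run. The sequences $A_j$ and $W_j$ are $p$-periodic, and any $p$ consecutive $W_j$ sum to $\varepsilon$.

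The equality (4) for the head of run $j$ reads
$$(A_j-1)e^{s_{j+p}-s_j}+\sum_{j<l<j+p}W_le^{s_l-s_j}=A_j-E_j . \tag{11}$$
The error $E_j\ge0$ collects the detached spikes of run $j$ and the delays of the spikes in the other runs. Thus $E_j\le E$ for all large $j$, where $E$ is any number larger than $e^T(\bar\mu+\varepsilon\bar z)$. If no link is flickering, we can take $E=0$ for all $j$.

Fix $k\ge1$ and put $D_j=s_{j+kp}-s_j$. Subtract (11) at $j$ from (11) at $j+kp$. All exponents lie in $[0,T]$, so the mean value theorem gives
$$(A_j-1)\gamma_j(D_{j+p}-D_j)+\sum_{j<l<j+p}W_l\gamma_{jl}(D_l-D_j)=E_j-E_{j+kp}, \tag{12}$$
with $\gamma_j,\gamma_{jl}\in[1,e^T]$. The coefficients on the left sum to a number in $[\underline a-1,e^T\bar a]$. Solving for $D_j$ gives
$$D_j=\sum_{j<l\le j+p}q_{jl}D_l+e_j,\qquad |e_j|\le CE, \tag{13}$$
where $\sum_lq_{jl}=1$, $q_{j,j+p}\ge c$, and $q_{jl}\ge cW_l$ for $j<l\le j+p$. So each $D_j$ is an average of later values, up to a small error.

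Let $I_g=\{gp+1,\dots,gp+p\}$, and define the envelopes
$$\overline D_g=\max_{j\in I_g}D_j,\qquad \underline D_g=\min_{j\in I_g}D_j .$$
Start a random walk with transition probabilities $q$ at $j\in I_g$, and stop it when it enters $I_{g+1}$. Each step ends the walk with probability at least $c$, so the expected number of steps is at most $1/c$. By (13), $D_j$ is within $CE$ of the expected value of $D$ at the stopping point.

The walk stops at any given $l\in I_{g+1}$ with probability at least $c^2W_l$. Indeed, it can step there directly if $l\le j+p$, and through $l-p$ otherwise. So the stopping distributions for all $j\in I_g$ share a common part of mass $c^2\varepsilon$, and
$$\overline D_g-\underline D_g\le(1-c^2\varepsilon)\big(\overline D_{g+1}-\underline D_{g+1}\big)+CE .$$
The distance between the envelopes never exceeds $T$, because the times $s_j$, $j\in I_g$, lie in an interval of length $T$ for every $g$. Iterating gives
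$$\overline D_g-\underline D_g\le CE/\varepsilon .$$

Each $D_j$ with $j\in I_g$ is also within $CE$ of $[\underline D_{g+1},\overline D_{g+1}]$. Hence
$$|D_l-D_j|\le CE/\varepsilon\qquad\text{for } j<l\le j+p. \tag{14}$$
The weights $W_l$ in (12) sum to at most $\varepsilon$. Inserting (14) into (12) therefore gives
$$|D_{j+p}-D_j|\le CE .$$

If $n$ is the head of run $j$, the left side equals $|P_{n+kN}-P_n|$. The bound is uniform in $k$. So, along each residue class of heads, the lower and upper limits of the periods differ by at most $CE$. The intervals between these limits intersect for any two classes, because the partial sums of the two sequences of periods differ by a bounded amount. Letting $E\downarrow e^T(\bar\mu+\varepsilon\bar z)$ proves the first claim.

If no link is flickering, (14) with $E=0$ and $k=1$ shows that all heads have the same period. Every other spike has the period of its head. ∎

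### A.4 Proofs of Corollaries 1 and 2

**Proof of Corollary 1.** Every gap equals $\delta/(N-1)$, so Condition U is equivalent to $\delta\le\delta^*$. Part (i) follows from Proposition 1. The hypothesis of (ii) gives
$$(1+C_0\varepsilon)\delta\le\delta^*-\varepsilon\delta\le(1-1/N)\,\varepsilon a_N .$$
This implies Condition G$(\theta)$, so Theorem 1 applies. ∎

**Proof of Corollary 2.** Each gap exceeds $sd$ with probability $(1-s)^N$. Take $s=2(\ln N)/N$. By the union bound, all gaps are at most $sd\le\theta a\varepsilon/N$ with probability at least $1-1/N$. The parameters almost surely lie outside $\mathcal E_N$, so Theorem 1 applies. ∎

### A.5 Proof of Proposition 2

Write $\kappa=\varepsilon/N$. Implied constants may depend on $a$, $\varepsilon$ and $\theta$. Condition U holds for large $N$, because $a_1-a_2\le2N^{-2}\le\kappa a_1$ and, for $k\ge3$,
$$a_1-a_k\le\theta\kappa a+2N^{-2}\le2\kappa a_1 .$$

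Call oscillators $1$ and $2$ the *runners* and the others the *bulk*. Let $L=\lceil1/\varepsilon\rceil\ge2$, so that $(L-1)\varepsilon<1<L\varepsilon$. Consider a moment at which all bulk voltages are at most $N^{-2}$. A runner is at *stage* $0$ if its voltage is also at most $N^{-2}$. It is at stage $k\in\{1,\dots,L-1\}$ if its voltage is $k\varepsilon+O(1/N)$. Suppose that the two runners are at different stages, and follow one cycle of the bulk.

By (3), the bulk voltages stay within $O(N^{-2})<\kappa$ of each other, so the bulk fires in one volley. It receives a bounded number of pulses beforehand. It therefore fires after time $T_0+O(1/N)$, where $T_0=\ln(a/(a-1))$ is the free period.

**A runner at stage $k\ge1$.** This runner fires once during the cycle, at a time when the bulk and the other runner are bounded away from the threshold. When the bulk fires, one free period has passed up to $O(1/N)$, so the runner's voltage is again $k\varepsilon+O(1/N)$. It then receives $\varepsilon+O(1/N)$. If $k<L-1$, it moves to stage $k+1$. If $k=L-1$, it joins the volley and returns to stage $0$.

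**A runner at stage $0$.** This runner reaches the threshold when, by (3), the bulk voltages are $1-\theta\kappa+O(N^{-2})$. The other runner is then bounded away from the threshold. Since $\theta>1$, the runner fires alone. The bulk fires $O(1/N)$ later and raises it to $\varepsilon+O(1/N)$, which is stage $1$.

Thus each cycle advances both stages by one modulo $L$. Each cycle adds $O(1/N)$ to the phase error of a runner, multiplies that error by at most a constant, and every $L$ cycles the error is erased. So the implied constants are uniform in time. The two stages remain different forever, and the runners never fire together.

The argument applies to every initial state with $x_2\in(\varepsilon,\varepsilon+N^{-2})$ and all other voltages in $(0,N^{-2})$. These states form a nonempty open set. ∎
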